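\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\herm}{\Phi_{\rm herm}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Gaussian sums, cubic phases, and the Berger--Coburn conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract}: We consider Toeplitz operators on the Bargmann space whose symbols are finite sums of polynomials times exponentials of complex quadratic polynomials. In the whole range where the Toeplitz form converges absolutely, we prove that the operator norm is equivalent to the supremum of the Weyl symbol, and that the Schatten $p$-norm is equivalent to its $L^p$ norm. The constants are uniform in the coefficients. Compactness is equivalent to the decay of the Weyl symbol. Degree two is optimal: in dimension at least five, both implications in the Berger--Coburn conjecture fail for exponentials of explicit cubic polynomials.

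\tableofcontents

\section{Introduction and statement of results}

Berger and Coburn~\cite{BC} conjectured that boundedness of a Toeplitz operator on the Bargmann space is equivalent to boundedness of its Weyl symbol. Analogues for compactness and for Schatten classes were proposed in~\cite{BCI}. For symbols $e^q$, with $q$ a complex quadratic form, the conjecture was proved by Coburn, Hitrik, and Sj\"ostrand~\cite{CHS1,CHS2}, by means of complex Fourier integral operators. Linear terms in $q$ were included by the same authors with White~\cite{CHSW}, and by Xiong~\cite{X}. For general symbols, Looi~\cite{L} has disproved the conjecture, and counterexamples to both implications are given in~\cite{L} and by Virtanen~\cite{V}. The latter paper also shows that the Schatten class version fails for $p\neq2$. These counterexamples come from infinite sums of widely separated blocks, or from category arguments. Our aim is to find how far the result of~\cite{CHS2} extends. We prove it, in a quantitative form, for finite sums of Gaussians with polynomial amplitudes, and we show that it breaks down for a single exponential of degree three.

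\medskip\noindent
Let $\Phi_0$ be a strictly plurisubharmonic quadratic form on $\C^n$, with Hermitian part $\herm(x)=(\Phi_0(x)+\Phi_0(ix))/2$. The Bargmann space $H_{\Phi_0}(\C^n)$ consists of the entire functions in $L^2(\C^n,e^{-2\Phi_0}dx)$, where $dx$ is Lebesgue measure. Let ${\cal D}$ be the linear span of its reproducing kernels. To a symbol $f$ we associate the form
\begin{equation}\label{form}
(\Top(f)u,v)=\int f\,u\,\overline v\,e^{-2\Phi_0}\,dx,\qquad u,v\in{\cal D}.
\end{equation}
We call $\Top(f)$ bounded, compact, or of Schatten class $S_p$ if this form is represented by such an operator. The operator norm is denoted by $\|\cdot\|_{S_\infty}$. When $f{\cal D}\subset L^2(e^{-2\Phi_0}dx)$, as is assumed in~\cite{BC,CHS2,X}, taking adjoints shows that a representing operator agrees with $u\mapsto\Pi_{\Phi_0}(fu)$ on the maximal domain of the latter. Here $\Pi_{\Phi_0}$ is the orthogonal projection onto $H_{\Phi_0}$. The Weyl symbol of $\Top(f)$ is
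\begin{equation}\label{weyl}
a(x)=C_{\Phi_0}\int e^{-4\herm(x-y)}f(y)\,dy,
\end{equation}
normalized so that $a=1$ when $f=1$. We regard it as a function of $x\in\C^n$, which parametrizes the real phase space $\Lambda_{\Phi_0}$ of~\cite{CHS2}, and take its $L^p$ norms with respect to $\det(2\Phi''_{0,x\overline x})\,dx$.

\medskip\noindent
For $N\geq1$ and $0<\varepsilon\leq1/2$, let ${\cal G}(N,\varepsilon)$ be the set of symbols
\begin{equation}\label{class}
f=\sum_{j=1}^N b_je^{q_j},
\end{equation}
where $b_j$ and $q_j$ are complex polynomials in $x,\overline x$, with $\deg b_j\leq N$ and $\deg q_j\leq2$, and where the quadratic part $q_j^0$ of $q_j$ satisfies
\begin{equation}\label{range}
\Re q_j^0\leq2(1-\varepsilon)\herm .
\end{equation}
Our main result is the following.

\begin{theo}\label{th1}
There is a constant $C=C(n,N,\varepsilon)$ such that for every $\Phi_0$, every $f\in{\cal G}(N,\varepsilon)$, and every $1\leq p\leq\infty$,
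\begin{equation}\label{main}
C^{-1}\|a\|_{L^p}\leq\|\Top(f)\|_{S_p}\leq C\|a\|_{L^p},
\end{equation}
infinite values being allowed. In particular, $\Top(f)$ is bounded if and only if $a$ is bounded.
\end{theo}

\noindent
{\it Remark}. The results of~\cite{CHS2,X} give the last assertion for a single term $f=e^q$, provided that $\Re q^0<\herm$ and $\det\partial_x\partial_{\overline x}(2\Phi_0-q^0)\neq0$. Theorem~\ref{th1} covers the range $\Re q^0<2\herm$, which is exactly the range where (\ref{form}) converges absolutely. The determinant condition is automatic there, as one sees by averaging the inequality over $x$ and $ix$. The constant in (\ref{main}) stays bounded when exponents collide and the terms of (\ref{class}) nearly cancel. Section~\ref{sec6} shows that it must depend on both $N$ and $\varepsilon$, and that the conjecture fails on the boundary of the range.

\medskip\noindent
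Compactness has a similar characterization, and both properties can be tested term by term.

\begin{theo}\label{th2}
Let $f\in{\cal G}(N,\varepsilon)$. Then $\Top(f)$ is compact if and only if $a$ vanishes at infinity, and in that case $\Top(f)$ is of trace class. If no two of the $q_j$ differ by a constant, then $\Top(f)$ is bounded, respectively compact, if and only if every $\Top(b_je^{q_j})$ is.
\end{theo}

\noindent
It is natural to ask whether the conjecture holds for $e^q$ when $q$ is an arbitrary polynomial, subject to a growth condition on $\Re q$. The answer is negative at the first possible degree.

\begin{theo}\label{th3}
Let $0<\delta<1$. In each of the following cases there is a polynomial $q$ of degree three in $x,\overline x$, with $\Re q\leq\delta\herm+O(1)$, having the stated property.
\begin{itemize}
\item[\rm(i)] For $n\geq5$: the Weyl symbol of $\Top(e^q)$ vanishes at infinity, and $\Top(e^q)$ is unbounded.
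\item[\rm(ii)] For $n\geq4$: $\Top(e^q)$ is compact, and its Weyl symbol is unbounded.
\end{itemize}
\end{theo}

\noindent
{\it Remark}. These symbols satisfy the hypothesis $e^q{\cal D}\subset L^2(e^{-2\Phi_0}dx)$ of~\cite{BC}. In (i) a coherent state is spread over a large set, and in (ii) the operator locally resembles $u(x)\mapsto u(-x)$. Both obstructions appear in~\cite{L,V}; the new point is that one cubic exponential produces them. We do not know whether such $q$ exist in lower dimensions, nor the best growth in $N$ of the constant in (\ref{main}).

\medskip\noindent
The paper is organized as follows. Section~\ref{sec2} contains two facts about finite sums of Gaussians. The second of them, an equivalence of all $L^r$ norms, rests on Bautin's method as developed in~\cite{FY,Y}. In Section~\ref{sec3} we test the operator on coherent states, as in~\cite{CHSW,CHS2}, and apply these facts to three families of slices of the resulting kernel. This replaces the use of canonical transformations, and proves Theorem~\ref{th1}. Theorems~\ref{th2} and~\ref{th3} are proved in Sections~\ref{sec4} and~\ref{sec5}, and Section~\ref{sec6} gives examples. For related work on Gaussian integral operators and on sums of weighted composition operators, see~\cite{SZ,LLYZ}.

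\section{Finite sums of Gaussians}\label{sec2}

The dot will always denote the bilinear scalar product. We first show that different Gaussians cannot cancel each other at infinity.

\begin{lemma}\label{nocancel}
Let $u=\sum_jP_je^{F_j}$ be a nonempty finite sum on $\R^D$. Here the $P_j$ are nonzero polynomials, and the $F_j$ are complex polynomials of degree at most two, no two of which differ by a constant. Let $F_j^0$ be the quadratic part of $F_j$. Then $u\not\equiv0$, and the following hold.
\begin{itemize}
\item[\rm(a)] If $u$ is bounded, then $\Re F_j^0\leq0$ and $P_je^{F_j}$ is bounded, for every $j$.
\item[\rm(b)] If $u$ vanishes at infinity, then $\Re F_j^0$ is negative definite for every $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $D=1$ and $F_j(t)=\alpha_jt^2+\beta_jt$. Let $(\alpha,\beta,d)$ be the lexicographically largest of the triples $(\Re\alpha_j,\Re\beta_j,\deg P_j)$, and put $g(t)=t^de^{\alpha t^2+\beta t}$. As $t\to+\infty$, every term is $O(g)$, and
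$$
u(t)/g(t)=\sum\nolimits'c_je^{i(t^2\Im\alpha_j+t\Im\beta_j)}+o(1),\qquad c_j\neq0,
$$
the sum being over the indices with the largest triple. The phases are distinct, so the mean of $|u/g|^2$ over $[1,T]$ tends to $\sum'|c_j|^2>0$. Thus $u\not\equiv0$. Since $g$ is eventually monotone, if $u$ is bounded or tends to zero as $t\to+\infty$, then so does $g$, and hence so does every term. The same applies as $t\to-\infty$. For general $D$, restriction to a generic line now gives $u\not\equiv0$.

Fix $0\neq\nu\in\R^D$ and write
$$
F_j(X+t\nu)=F_j(X)+t\,\partial_\nu F_j(X)+t^2F_j^0(\nu).
$$
Group together the indices with the same affine function $\partial_\nu F_j$. This function determines $F_j^0(\nu)$, so on the line $X+\R\nu$ a group $J$ contributes one exponential in $t$, multiplied by the polynomial
$$
p_J(t)=\sum_{j\in J}P_j(X+t\nu)e^{F_j(X)}.
$$
Let $d_J$ be the largest $d$ such that $\partial_\nu^dP_j\not\equiv0$ for some $j\in J$. By what we have proved, the coefficient of $t^{d_J}$ in $p_J$ is a nonzero real analytic function of $X$. Hence, for a dense set of $X$, we have $\deg p_J=d_J$ for all $J$, the exponentials of different groups are distinct, and $P_j(X)\neq0$ for all $j$. By the one-dimensional case, every term $P_je^{F_j}$ is bounded on such a line in case (a), and tends to zero at both of its ends in case (b).

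It follows that $\Re F_j^0(\nu)\leq0$, with strict inequality in case (b). If equality holds in case (a), then $\Re\partial_\nu F_j$ and $\partial_\nu P_j$ vanish on a dense set, and so identically. Thus $|P_je^{F_j}|$ is invariant under translations along the null space of $\Re F_j^0$. It decays on a complementary subspace, and is therefore bounded.
\end{proof}

\noindent
For $0<\delta\leq1$, let ${\cal E}(N,\delta)$ be the set of functions on $\R^D$ of the form
\begin{equation}\label{E}
u(X)=\sum_{j=1}^NP_j(X)e^{-Q_jX\cdot X+\ell_j\cdot X},\qquad\deg P_j\leq N,\quad\Re Q_j\geq\delta,\quad\|Q_j\|\leq1/\delta,
\end{equation}
with $Q_j$ complex symmetric matrices and $\ell_j\in\C^D$ arbitrary.

\begin{prop}\label{norms}
There is a constant $C=C(D,N,\delta)$ such that $\|u\|_{L^r}\leq C\|u\|_{L^s}$ for all $u\in{\cal E}(N,\delta)$ and all $r,s\in[1/2,\infty]$.
\end{prop}

\begin{proof}
{\it Step 1.} Let ${\cal E}_L$ be the set of functions (\ref{E}) with all $|\ell_j|\leq L$. We claim that $\{u\in{\cal E}_L;\ \|u\|_{L^2}\leq1\}$ is relatively compact in $L^2$, and that its elements satisfy $|u(X)|\leq C_Le^{-\delta|X|^2/4}$.

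The parameters $\omega=(Q_j,\ell_j)_{j\leq N}$ range over a compact subset $\Omega_0$ of the convex open set
$$
\Omega=\{\Re Q_j>\delta/2,\ \|Q_j\|<2/\delta,\ |\ell_j|<L+1,\ \ 1\leq j\leq N\}.
$$
Let $\varphi(X,\omega)\in\C^k$ be the vector with entries $X^\alpha e^{-Q_jX\cdot X+\ell_j\cdot X}$, for $|\alpha|\leq N$ and $j\leq N$. Then $u=c\cdot\varphi(\cdot,\omega)$ for some $c\in\C^k$. The vectors $v_\gamma(\omega)=\partial_X^\gamma\varphi(0,\omega)$ are polynomial in $\omega$. By Hilbert's basis theorem there is $d$ such that all of them lie in the $\C[\omega]$-module generated by the $v_\gamma$ with $|\gamma|\leq d$. Let ${\cal M}\subset{\cal O}(\Omega)^k$ be the module generated by the same vectors over the ring ${\cal O}(\Omega)$ of holomorphic functions.

We use a theorem of H.~Cartan: on a Stein open set, a finitely generated submodule of ${\cal O}(\Omega)^k$ is closed under locally uniform convergence; see~\cite[Sections 6.3 and 7.2]{H}. Taylor's formula then gives $\varphi(X,\cdot)\in{\cal M}$ for every $X\in\C^D$. By the open mapping theorem for Fr\'echet spaces, we can write
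$$
\varphi(X,\cdot)=\sum_{|\gamma|\leq d}g_{\gamma,X}\,v_\gamma,\qquad\sup_{\Omega_0}|g_{\gamma,X}|\leq C\sup_\Omega|\varphi(X,\cdot)|,
$$
with $C$ independent of $X$. Taking the scalar product with $c$, we get
$$
|u(X)|\leq C\,|u|_d\,\sup_\Omega|\varphi(X,\cdot)|,\qquad|u|_d:=\max_{|\gamma|\leq d}|\partial^\gamma u(0)|.
$$
The supremum is locally bounded on $\C^D$ and is $O(e^{-\delta|X|^2/4})$ on $\R^D$. By Montel's theorem and dominated convergence, $\{u\in{\cal E}_L;\ |u|_d=1\}$ is relatively compact in $L^2$. Its limit points are entire functions with $|u|_d=1$, so they are nonzero. Hence $|u|_d\leq C\|u\|_{L^2}$ on ${\cal E}_L$, and the claim follows.

\smallskip
{\it Step 2.} We show that
\begin{equation}\label{step2}
\|u\|_{L^{1/2}}+\|u\|_{L^\infty}\leq C\|u\|_{L^2},\qquad u\in{\cal E}(N,\delta).
\end{equation}
Suppose that the quotient of the two sides tends to infinity along a sequence $u_k$. Each exponential in (\ref{E}) is a constant multiple of $e^{i\xi_j\cdot X}e^{-Q_j(X-x_j)\cdot(X-x_j)}$, for a unique $\rho_j=(x_j,\xi_j)\in\R^{2D}$. Let $\rho_{j,k}$ be these points for $u_k$. Passing to a subsequence, we can divide the indices into clusters, so that $|\rho_{i,k}-\rho_{j,k}|$ is bounded within a cluster and tends to infinity between clusters. Choose one index $j(J)$ in each cluster $J$, and put $U(x,\xi)v(X)=e^{i\xi\cdot X}v(X-x)$. Then
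$$
u_k=\sum_JU(\rho_{j(J),k})\,v_{J,k},\qquad v_{J,k}\in{\cal E}_L,
$$
with $L$ independent of $k$. Normalize so that $\max_J\|v_{J,k}\|_{L^2}=1$. By Step 1, the left side of (\ref{step2}) stays bounded, and we may assume that $v_{J,k}\to v_J$ in $L^2$. Since $U(\rho)\to0$ weakly as $\rho\to\infty$, we obtain $\|u_k\|_{L^2}^2\to\sum_J\|v_J\|_{L^2}^2\geq1$. This is a contradiction.

\smallskip
Finally, let $\|u\|_{L^2}=1$. By (\ref{step2}) and H\"older's inequality, $\|u\|_{L^r}\leq C$ for $1/2\leq r\leq\infty$. The lower bound $\|u\|_{L^s}\geq1/C$ follows from $1\leq\|u\|_{L^s}\|u\|_{L^{s'}}$ when $s\geq1$, and from $1\leq\|u\|_{L^s}^s\|u\|_{L^\infty}^{2-s}$ when $s<1$.
\end{proof}

\section{Comparing Toeplitz operators and Weyl symbols: Proof of Theorem 1.1}\label{sec3}

Write $\Phi_0=\herm+\Re g$, with $g$ a holomorphic quadratic form. Multiplication by $e^{-g}$ is unitary from $H_{\Phi_0}$ to $H_{\herm}$ and preserves (\ref{form}), while (\ref{weyl}) involves only $\herm$. After a complex linear change of variables, we may therefore assume from now on that $\Phi_0(x)=|x|^2/2$. We use the measure $d\mu=\pi^{-n}e^{-|x|^2}dx$. The normalized coherent states and the Weyl symbol are then
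$$
k_w(x)=e^{x\cdot\overline w-|w|^2/2},\qquad a(X)=(2/\pi)^n\int e^{-2|X-y|^2}f(y)\,dy.
$$
In this section, the constants in estimates depend only on $n,N,\varepsilon$.

\subsection{The coherent state kernel}

Set $K(z,w)=(\Top(f)k_w,k_z)$. We identify $y\in\C^n$ with $(\Re y,\Im y)\in\R^{2n}$, and replace $(z,w)$ by the real linear coordinates
$$
\zeta=\zeta(z,w)=\Big(\frac{z+\overline w}2,\frac{z-\overline w}{2i}\Big)=m+i\eta\in\C^{2n},\qquad m,\eta\in\R^{2n}.
$$
Then $m=(z+w)/2$, $|\zeta|^2=(|z|^2+|w|^2)/2$, and $\zeta\cdot\zeta=z\cdot\overline w$. Moreover
\begin{equation}\label{K}
K(\zeta)=\pi^{-n}e^{-|\zeta|^2}\int_{\R^{2n}}f(y)e^{-|y|^2+2y\cdot\zeta}\,dy.
\end{equation}
We shall work with the three functions
$$
A(z)=\sup_w|K(z,w)|,\qquad B(w)=\sup_z|K(z,w)|,\qquad E(m)=\sup_\eta|K(m+i\eta)|.
$$

\begin{lemma}\label{aK}
We have
\begin{equation}\label{aKeq}
E(m)\leq\Big(\frac2\pi\Big)^n\int e^{-2|X-m|^2}|a(X)|\,dX,\qquad|a(m)|\leq\Big(\frac2\pi\Big)^n\int|K(m+i\eta)|\,d\eta.
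\end{equation}
\end{lemma}

\begin{proof}
Put $h(\zeta)=\pi^{-n}\int f(y)e^{-(y-\zeta)\cdot(y-\zeta)}dy$. By (\ref{K}), $|K(\zeta)|=e^{-2|\eta|^2}|h(\zeta)|$. Fubini's theorem, which applies by (\ref{range}), gives
$$
h(\zeta)=\Big(\frac2\pi\Big)^n\int a(X)e^{-2(X-\zeta)\cdot(X-\zeta)}dX,\qquad a(m)=\Big(\frac2\pi\Big)^n\int h(m+i\eta)e^{-2|\eta|^2}d\eta.
$$
It remains to take absolute values.
\end{proof}

\noindent
Absorb the constant terms of the $q_j$ into the $b_j$, merge terms with equal exponents, and discard zero terms. We may then write $q_j(y)=|y|^2-M_jy\cdot y+2c_j\cdot y$, where the pairs $(M_j,c_j)$ are distinct and $M_j$ is complex symmetric, with $\Re M_j\geq\varepsilon$. Let $R_j=M_j^{-1}$, so that $\Re R_j>0$. Evaluating the Gaussian integrals in (\ref{K}), we find
\begin{equation}\label{Ksum}
K(\zeta)=\sum_jP_j(\zeta)\exp\big(R_j\zeta\cdot\zeta+2R_jc_j\cdot\zeta-|\zeta|^2\big),
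\end{equation}
where $P_j$ is a nonzero polynomial of the same degree as $b_j$. The exponents are distinct, so Lemma~\ref{nocancel} applies to $K$ on $\R^{4n}$.

\begin{lemma}\label{compactK}
If $\Top(f)$ is compact, then $K$ vanishes at infinity. If $K$ vanishes at infinity, then $K(\zeta)=O(e^{-c|\zeta|^2})$ for some $c>0$ depending on $f$.
\end{lemma}

\begin{proof}
Let $T=\Top(f)$ be compact. Since $k_w\to0$ weakly as $w\to\infty$, both $B(w)\leq\|Tk_w\|$ and $A(z)\leq\|T^*k_z\|$ tend to zero at infinity. The second assertion follows from Lemma~\ref{nocancel}(b).
\end{proof}

\noindent
The next result is the place where (\ref{range}) is used quantitatively.

\begin{prop}\label{slices}
Assume that $K$ is bounded. Then, for all values of the frozen variable, the functions
$$
\eta\mapsto K(m+i\eta),\qquad z\mapsto K(z,w),\qquad w\mapsto K(z,w)
$$
on $\R^{2n}$ belong to ${\cal E}(N,\varepsilon^2/4)$.
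\end{prop}

\begin{proof}
Lemma~\ref{nocancel}(a) gives $\Re(R_j\zeta\cdot\zeta)\leq|\zeta|^2$ for all $\zeta$. Rotating $\zeta$ by a phase and polarizing, we get $\|R_j\|\leq1$. For the first slice, the matrices in (\ref{E}) are $Q_j=1+R_j$, and they satisfy $\Re Q_j\geq1$ and $\|Q_j\|\leq2$.

For the other two slices, the quadratic part of the $j$th exponent is $R_j\zeta\cdot\zeta-|\zeta|^2$, restricted to the subspace $w=0$ or $z=0$. On both subspaces $\zeta\cdot\zeta=0$. Let $\zeta$ be a unit vector with this property, and put $v=R_j\zeta$ and $s=|v|^2\leq1$. The vectors $\zeta$ and $\overline\zeta$ are orthonormal, and
$$
|v\cdot\overline\zeta|\geq\Re(\zeta\cdot\overline v)=\Re(M_jv\cdot\overline v)\geq\varepsilon s.
$$
Since $\varepsilon\leq1/2$, Bessel's inequality gives
$$
|R_j\zeta\cdot\zeta|^2\leq s-\varepsilon^2s^2\leq1-\varepsilon^2.
$$
For $w=0$ we have $|\zeta|^2=|z|^2/2$. The quadratic part therefore has real part at most $-\varepsilon^2|z|^2/4$ and modulus at most $|z|^2$. Thus $\Re Q_j\geq\varepsilon^2/4$ and $\|Q_j\|\leq2$. The case $z=0$ is identical.
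\end{proof}

\subsection{The norm estimates}

If $a\in L^p$, then $K$ is bounded by (\ref{aKeq}). If $\Top(f)\in S_p$, then $|K|\leq\|\Top(f)\|$. In proving (\ref{main}) we may therefore assume that $K$ is bounded. By Propositions~\ref{norms} and~\ref{slices}, all $L^r$ norms with $1/2\leq r\leq\infty$ are comparable on each slice. In particular, (\ref{aKeq}) gives $|a|\leq CE$ and $\|E\|_{L^p}\leq\|a\|_{L^p}$. Integrating over the frozen variable, we conclude that
\begin{equation}\label{equiv}
\|a\|_{L^p}\asymp\|E\|_{L^p}\asymp\|K\|_{L^p}\asymp\|A\|_{L^p}\asymp\|B\|_{L^p},\qquad1\leq p\leq\infty.
\end{equation}
It remains to compare these quantities with $\|\Top(f)\|_{S_p}$.

\medskip\noindent
Let $V:H_{\Phi_0}\to L^2(\C^n,\pi^{-n}dz)$ be the isometry $Vu(z)=(u,k_z)$. To a bounded kernel $G$ we associate the form
$$
(T_Gu,v)=\pi^{-2n}\iint G(z,w)\,Vu(w)\,\overline{Vv(z)}\,dz\,dw,\qquad u,v\in{\cal D}.
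$$
The reproducing formula, applied in each variable, shows that $T_K=\Top(f)$.

Put $S(z,w)=|K(z,w)|(A(z)B(w))^{-1/2}\leq1$. Here and below, such quotients are taken to be zero where $K=0$. We have $\int|K|\,dw\leq CA(z)$ and $\int|K|\,dz\leq CB(w)$. The Cauchy--Schwarz inequality therefore gives
$$
\iint S(z,w)|g_1(w)g_2(z)|\,dz\,dw\leq C\|g_1\|_{L^2}\|g_2\|_{L^2}.
$$
Suppose that $|G(z,w)|\leq\alpha(z)^{1/2}S(z,w)\beta(w)^{1/2}$, with $\alpha,\beta\geq0$ bounded. Then $T_G=(\alpha^{1/2}V)^*\widetilde S\,(\beta^{1/2}V)$, where $\|\widetilde S\|\leq C$. Also
$$
\|\alpha^{1/2}V\|_{S_{2r}}^2=\|V^*\alpha V\|_{S_r}\leq\|\alpha\|_{L^r},\qquad1\leq r\leq\infty,
$$
by interpolation between $r=1$ and $r=\infty$. H\"older's inequality for Schatten norms yields
\begin{equation}\label{factor}
\|T_G\|_{S_r}\leq C\|\alpha\|_{L^r}^{1/2}\|\beta\|_{L^r}^{1/2}.
\end{equation}
The choice $G=K$, $\alpha=A$, $\beta=B$, together with (\ref{equiv}), proves the upper bound in (\ref{main}).

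\medskip\noindent
For the lower bound, assume that $T=\Top(f)\in S_p$. The case $p=\infty$ follows from $|K|\leq\|T\|$. If $2\leq p<\infty$, Jensen's inequality gives $B(w)^p\leq\|Tk_w\|^p\leq(|T|^pk_w,k_w)$. Hence $\|B\|_{L^p}^p\leq\pi^n\|T\|_{S_p}^p$, as required.

Let $1\leq p<2$. Then $T$ is compact, so $\|K\|_{L^p}<\infty$ by Lemma~\ref{compactK}. Set
$$
I_r=\iint S^r(AB)^{p/2}\,dz\,dw,\qquad\text{so that }I_p=\|K\|_{L^p}^p.
$$
Let $G$ be $K(AB)^{p/2-1}$, cut off to a ball in $\C^{2n}$. This kernel is bounded and compactly supported, and (\ref{factor}) applies with $\alpha=A^{p-1}$, $\beta=B^{p-1}$, $r=p'$. Thus
$$
\pi^{-2n}\iint K\overline G\,dz\,dw=\operatorname{tr}(TT_G^*)\leq C\|T\|_{S_p}\|K\|_{L^p}^{p-1}.
$$
Letting the ball exhaust $\C^{2n}$, we get $I_2\leq C\|T\|_{S_p}\|K\|_{L^p}^{p-1}$. On the other hand, the $L^{1/2}$ estimate on the slices gives
$$
I_{1/2}\leq\iint|K|^{1/2}\big(A^{p-1/2}+B^{p-1/2}\big)\,dz\,dw\leq C\big(\|A\|_{L^p}^p+\|B\|_{L^p}^p\big)\leq CI_p.
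$$
By H\"older's inequality, $I_p\leq I_2^\tau I_{1/2}^{1-\tau}$ with $\tau=(2p-1)/3\geq1/3$. Since $I_p$ is finite, it follows that $I_p\leq CI_2$. Hence $\|K\|_{L^p}\leq C\|T\|_{S_p}$, and Theorem~\ref{th1} is proved. \hfill$\Box$

\section{Compactness and the individual terms: Proof of Theorem 1.2}\label{sec4}

If $\Top(f)$ is compact, then $K$ vanishes at infinity by Lemma~\ref{compactK}. The same conclusion holds if $a$ vanishes at infinity. Indeed, (\ref{aKeq}) then gives $E(m)\to0$ as $m\to\infty$, while (\ref{Ksum}) and $\Re R_j>0$ give $K(m+i\eta)\to0$ as $\eta\to\infty$, locally uniformly in $m$.

Conversely, if $K$ vanishes at infinity, it has Gaussian decay by Lemma~\ref{compactK}. By (\ref{aKeq}) so does $a$, and $\Top(f)$ is of trace class by Theorem~\ref{th1}. This proves the first assertion.

We have now seen that $\Top(f)$ is compact exactly when $K$ vanishes at infinity. By (\ref{main}) and (\ref{equiv}), it is bounded exactly when $K$ is bounded. The terms of (\ref{Ksum}) are the kernels of the operators $\Top(b_je^{q_j})$, so the second assertion follows from Lemma~\ref{nocancel}. \hfill$\Box$

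\section{Cubic exponents: Proof of Theorem 1.3}\label{sec5}

We keep the normalization $\Phi_0=|x|^2/2$. It suffices to treat $n=5$ in (i) and $n=4$ in (ii). In higher dimensions we subtract $|x_j|^2$ from $q$ for each additional variable. This tensors the operator with a nonzero compact operator, and multiplies the Weyl symbol by a decaying Gaussian.

We shall use the standard estimate $|Vu(z)|^2\leq C\int_{|z'-z|<1}|Vu(z')|^2dz'$, which follows from the mean value inequality. It implies that
\begin{equation}\label{trace}
\int_\Sigma|u(z)|^2e^{-|z|^2}\,d\sigma(z)\leq C_n\|u\|^2,\qquad u\in H_{\Phi_0},
\end{equation}
for every real affine subspace $\Sigma\subset\C^n$, with its Lebesgue measure $d\sigma$. Expansion in an orthonormal basis extends (\ref{trace}) to Hilbert space valued $u$.

\subsection{An unbounded operator with decaying Weyl symbol}

Write the points of $\C^5$ as $(t+i\theta,\,x'+ix'')$, with $t,\theta\in\R$ and $x',x''\in\R^4$. Let
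\begin{equation}\label{q1}
q=2t-\theta^2+i\theta b+4i\,x'\cdot x'',\qquad b=|x'|^2-t.
\end{equation}
Then $\Re q\leq2t$, so the growth condition holds for every $\delta$. The integrals in $\theta$ and $x''$ defining the Weyl symbol are Gaussian. Carrying them out, we obtain
$$
a(s+i\sigma,X'+iX'')=Ce^{-2\sigma^2/3}\iint e^{-2(t-s)^2-2|x'-X'|^2}e^{-2b-b^2/12}\,e^{2i\sigma b/3+4ix'\cdot X''}\,dt\,dx'.
$$
The function $e^{-2b-b^2/12}$ is bounded. Its integral over the unit ball with center $(s,X')$ is $O(1/|X'|)$ for large $|X'|$, uniformly in $s$, as one sees by using $b$ as radial variable in $x'$. This integral also tends to zero when $X'$ is bounded and $|s|\to\infty$. Hence $a\to0$ as $(s,\sigma,X')\to\infty$, uniformly in $X''$. By the Riemann--Lebesgue lemma, $a\to0$ as $X''\to\infty$, locally uniformly in the other variables. Thus $a$ vanishes at infinity.

\medskip\noindent
Now take $w=(s,0)$ and $z=(s,2X)$, with $s>0$ large and $X\in\R^4$. Integrating again in $\theta$ and $x''$, we find
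$$
(\Top(e^q)k_w,k_z)=C\iint e^{-(t-s)^2-3|x'-X|^2}e^{-2b-b^2/8}\,dt\,dx',\qquad C>0.
$$
The integrand is positive. If $\big||X|-\sqrt s\big|\leq1$, the region $|t-s|\leq1$, $|b|\leq1$, $|x'-X|\leq3$ has measure at least $cs^{-1/2}$, so the integral is at least $c's^{-1/2}$. The set of such $X$ has volume comparable to $s^{3/2}$. Applying (\ref{trace}) with $\Sigma=\{s\}\times\R^4$, we get
$$
\|\Top(e^q)k_w\|^2\geq c\,s^{-1}s^{3/2}\longrightarrow\infty,\qquad s\to\infty.
$$
This proves (i).

\subsection{A compact operator with unbounded Weyl symbol}

Write the points of $\C^4$ as $(t+i\theta,\,r+i\rho,\,Y)$, with $t,\theta,r,\rho\in\R$ and $Y\in\C^2$. With $\beta=\sqrt\delta$, let
\begin{equation}\label{q2}
q=i\theta\Big(|Y|^2-r^2-\frac{\beta^2t^2}{400}\Big)+2i\beta tr+\Big(\frac1{11}+\frac3{400}\Big)\beta^2t^2-\theta^2-6r^2-\rho^2-|Y|^2.
\end{equation}
Then $\Re q\leq\delta t^2/10$. Putting $\lambda=i\theta$, we have $q=\lambda^2+q_{t,\lambda}(r,\rho)+(\lambda-1)|Y|^2$, where
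$$
q_{t,\lambda}(r,\rho)=-(6+\lambda)r^2-\rho^2+2i\beta tr+\beta^2t^2\Big(\frac1{11}-\frac{\lambda-3}{400}\Big).
$$
We shall move the integration in $\lambda$ from $i\R$ to the contour $\Gamma$ formed by the line $\Re\lambda=100$ and the circle $|\lambda-2|=1$.

\medskip\noindent
For $\Re\lambda\geq0$, the operator $\Top(e^{q_{t,\lambda}})$ on $H_{\Phi_0}(\C)$ has the Weyl symbol
\begin{equation}\label{atl}
a_{t,\lambda}(s+i\sigma)=\frac2{\sqrt{3(8+\lambda)}}\exp\Big(-\frac{2\sigma^2}3-2s^2+\frac{(2s+i\beta t)^2}{8+\lambda}+\beta^2t^2\Big(\frac1{11}-\frac{\lambda-3}{400}\Big)\Big).
\end{equation}
Write $1/(8+\lambda)=\omega_1+i\omega_2$. On $\Gamma$ we have $0<\omega_1\leq1/9$ and $|\omega_2|\leq1/9$. Using $4\beta|st\omega_2|\leq s^2+4\beta^2t^2\omega_2^2$, we obtain
$$
\|a_{t,\lambda}\|_{L^\infty}\leq e^{\beta^2t^2H(\lambda)},\qquad H(\lambda)=\frac1{11}-\omega_1+4\omega_2^2-\frac{\Re\lambda-3}{400}.
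$$
On the line, $H\leq1/11+4/81-97/400<0$. On the circle $\lambda=2+e^{i\phi}$ we have
$$
\omega_1-\frac1{11}=\frac{9(1-\cos\phi)}{11(101+20\cos\phi)}\geq\frac{1-\cos\phi}{150},\qquad
4\omega_2^2=\frac{4\sin^2\phi}{(101+20\cos\phi)^2}\leq\frac{1-\cos\phi}{800},
$$
and therefore $H\leq-(1-\cos\phi)/400$. Thus $H<0$ on $\Gamma\setminus\{3\}$, and $H(3)=0$. Since $e^{q_{t,\lambda}}\in{\cal G}(1,1/2)$, Theorem~\ref{th1} gives
\begin{equation}\label{Stl}
\|\Top(e^{q_{t,\lambda}})\|\leq Ce^{\beta^2t^2H(\lambda)},\qquad t\in\R,\quad\lambda\in\Gamma.
\end{equation}

\medskip\noindent
For $\lambda\in i\R$, the operator $D(\lambda)=\Top(e^{(\lambda-1)|Y|^2})$ on $H_{\Phi_0}(\C^2)$ multiplies homogeneous polynomials of degree $k$ by $(2-\lambda)^{-k-2}$. This formula defines $D(\lambda)$ on coherent states for all $\lambda\neq2$, holomorphically in $\lambda$, and $\|D(\lambda)\|\leq1$ when $|\lambda-2|\geq1$.

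Let $u,v\in{\cal D}$, viewed as entire functions of the first variable with values in $H_{\Phi_0}(\C^3)$. For $R>0$ we have
$$
\big(\Top(1_{|t|\geq R}\,e^q)u,v\big)=\frac1{\pi i}\int_{|t|\geq R}\int_{i\R}e^{-t^2+2\lambda^2}\Big(\big(\Top(e^{q_{t,\lambda}})\otimes D(\lambda)\big)u(t+\lambda),\,v(t-\overline\lambda)\Big)\,d\lambda\,dt.
$$
For fixed $t$, the integrand is holomorphic near the strip $0\leq\Re\lambda\leq100$, except at $\lambda=2$, and has Gaussian decay in $\Im\lambda$. We may thus replace $i\R$ by $\Gamma$, suitably oriented. Now
$$
|e^{-t^2+2\lambda^2}|=e^{3(\Re\lambda)^2-(\Im\lambda)^2}\,e^{-|t+\lambda|^2/2}\,e^{-|t-\overline\lambda|^2/2}.
$$
We use (\ref{Stl}), the Cauchy--Schwarz inequality in $t$, and (\ref{trace}) on horizontal lines in $\C$. This gives
$$
\|\Top(1_{|t|\geq R}\,e^q)\|\leq C\int_\Gamma e^{-(\Im\lambda)^2}e^{\beta^2R^2H(\lambda)}\,|d\lambda|\longrightarrow0,\qquad R\to\infty,
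$$
by dominated convergence. The symbol $1_{|t|<R}\,e^q$ is bounded and vanishes at infinity, so its Toeplitz operator is compact. Hence $\Top(e^q)$ is compact.

\medskip\noindent
Finally we evaluate the Weyl symbol at $(s,0,0)$, for $s\in\R$. The integration in $Y$ produces the factor $4(3-\lambda)^{-2}$. By (\ref{atl}),
$$
a(s,0,0)=C\int_\R e^{-2(t-s)^2}\int_{i\R}\frac{e^{3\lambda^2}\,e^{\beta^2t^2\psi(\lambda)}}{(8+\lambda)^{1/2}(\lambda-3)^2}\,d\lambda\,dt,\qquad C\neq0,
$$
where
$$
\psi(\lambda)=\frac1{11}-\frac1{8+\lambda}-\frac{\lambda-3}{400}.
$$
Move the inner contour to the line $\Re\lambda=100$. There $\Re\psi\leq H<0$, so the new integral is $O(1)$, uniformly in $t$. Since $\psi(3)=0$ and $\psi'(3)=1/121-1/400\neq0$, the residue at the double pole $\lambda=3$ is $c_1t^2+c_0$, with $c_1\neq0$. It follows that $a(s,0,0)=cs^2+O(1)$ with $c\neq0$. This proves (ii), and completes the proof of Theorem~\ref{th3}. \hfill$\Box$

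\section{Two explicit examples}\label{sec6}

We first examine the boundary of the range (\ref{range}). Let $n=1$, $\Phi_0=|x|^2/2$, and
$$
q_\alpha(x)=|x|^2-e^{i\alpha}(\Re x)^2-e^{-i\alpha}(\Im x)^2,\qquad0\leq\alpha\leq\pi/2.
$$
For $\alpha<\pi/2$, condition (\ref{range}) holds with $\varepsilon=\min(\cos\alpha,1/2)$. Gaussian integration gives
$$
|a(X)|=\frac1{\cos(\alpha/2)}\leq\sqrt2,\qquad K(z,0)=e^{-i(\sin\alpha)z^2/2-|z|^2/2}.
$$
The operator is bounded by Theorem~\ref{th1}, and $\|\Top(e^{q_\alpha})k_0\|=(\cos\alpha)^{-1/2}$. Hence the constant in (\ref{main}) cannot remain bounded as $\varepsilon\to0$.

At $\alpha=\pi/2$ we have $\Re q_\alpha=2\herm$. The integral (\ref{weyl}) still converges, and (\ref{form}) can be defined by inserting a factor $e^{-\tau|x|^2}$ and letting $\tau\downarrow0$. The formulas above remain valid. Thus the Weyl symbol is bounded, while the operator is unbounded, because $e^{-iz^2/2}\notin H_{\Phi_0}(\C)$.

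\medskip\noindent
To see the dependence on $N$, let $\xi_1,\dots,\xi_N$ be distinct points of ${\bf Z}^{2n}$, and put
$$
f(y)=\sum_{j=1}^N\exp\big(-|y|^2+i\xi_j\cdot y+|\xi_j|^2/12\big),\qquad y\in\R^{2n}.
$$
Then $a(0)=(2/3)^nN$. On the other hand, (\ref{K}) gives
$$
|K|\leq2^{-n}e^{-|m|^2/2}\sum_{j=1}^Ne^{-\frac32|\eta+\xi_j/6|^2}\leq C_ne^{-|z+w|^2/8}.
$$
By Schur's test, $\|\Top(f)\|$ is bounded independently of $N$. The constant in (\ref{main}) therefore grows at least linearly in $N$.

\end{document}
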